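\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KR}{K_{\RR}}
\newcommand{\Nm}{\mathrm{Nm}\,}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{\bf Stability of random ideal and module lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
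\maketitle

\section*{\bf Abstract}

\noindent
{\it A random module lattice of rank $r$ over a number field of degree $n$ is
stable, as a Euclidean lattice, with probability $1-O(2^{-rn/11})$. We prove
this for every number field when $r\geq 2$. For ideal lattices we prove it
for every Galois field, and for every field without an exceptional zero.}

\section{\bf Introduction}

\noindent
This paper is concerned with the probability that a lattice with
multiplication by a ring of algebraic integers is stable. A Euclidean lattice
$\Lambda$ of rank $N$ and covolume 1 is \emph{stable} if each subgroup $M$
with $0<\operatorname{rk}M<N$ has covolume $\det M>1$ in its span. It is
\emph{semistable} if the weak inequalities hold; see \cite{stuhler} and
\cite{grayson}. Answering a question of Harder, Shapira and Weiss showed in
\cite{sw2} that a random lattice is semistable with probability tending to 1
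as $N\to\infty$. Lattices that are modules over a ring of integers other than
$\ZZ$ form a set of measure zero, so their theorem says nothing about them.

Let $K$ be a number field of degree $n$, with ring of integers $\OO$ and
discriminant of absolute value $D$. Give $\KR:=K\otimes\RR$ the Euclidean norm
$|x|^2:=\sum_\tau|\tau x|^2$, where $\tau$ runs over the $n$ embeddings of $K$
in $\CC$. A \emph{module lattice} of rank $r$ is a full lattice in $\KR^r$
which is an $\OO$-submodule. When $r=1$ it is called an \emph{ideal lattice}.
Let $X_r(K)$ be the space of module lattices of rank $r$ and covolume 1. It is
a quotient of $\mathrm{GL}_r(K)\backslash\mathrm{GL}_r(\mathbf{A}_K)^1$, and
we give it the probability measure induced by Haar measure. Stability always
refers to \emph{all} subgroups, not only to the $\OO$-submodules.

\begin{theoremA}\ \newline
There is an absolute constant $C$ such that, for every number field $K$ of
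degree $n$ and every $r\geq 2$, a random lattice in $X_r(K)$ is stable with
probability at least $1-C\,2^{-rn/11}$. The same bound holds on each orbit of
$\SL_r(\KR)$ in $X_r(K)$.
\end{theoremA}

For $K=\QQ$ a stronger estimate is known; see \cite{sw2} and \cite{rs},
Sec.~8.3. For other fields, de Boer, Page, Toma and Wesolowski estimate in
\cite{bptw}, Sec.~5, the proportion of module lattices that are semistable in
the weaker sense where only submodules are tested. Their method reaches its
limit when the rank and the root discriminant are both small. They ask, in
Rmk.~5.4, whether there is a family of fields for which this proportion, in
rank 2 or 3, fails to be $1-2^{-\Omega(n)}$. By Theorem~A there is none. In
rank 2 the exponential order of the bound cannot be improved; see
Remark~\ref{sharp}.

The usual way to prove such a statement is to compute, for each $k$, the
expected number of destabilizing subobjects of rank $k$. For submodules this
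can be done, since there are finitely many orbits of them under the relevant
arithmetic group. For arbitrary subgroups there are in general infinitely
many orbits, and we know of no usable formula. We avoid the difficulty by
counting subgroups of rank 1 only. If a lattice is not stable, then it or its
dual has a destabilizing subgroup of at most half the rank. The sphere packing
bound of Kabatiansky and Levenshtein \cite{kl} then produces a vector shorter,
by a constant factor, than the radius of the ball of volume 1.

The idea of testing stability on subobjects of rank 1 comes from Beauville
\cite{beauville}. He conjectured that the direct image of a general vector
bundle under a finite map of curves is stable when the target has genus at
least 2, and used line subbundles to prove this for line bundles of small Euler
characteristic. The conjecture is known for general covers \cite{clv1}, and
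is reported open in \cite{clv2}. Our theorems are its analogue for the map
$\operatorname{Spec}\OO\to\operatorname{Spec}\ZZ$. They do not imply the
geometric statement.

Ideal lattices are harder, because $X_1(K)$ is a torsor under a compact
abelian group and Siegel's mean value formula does not hold on it. Here a
possible exceptional zero of the Dedekind zeta function $\zeta_K$ intervenes.
Let $\beta$ be the largest zero of $\zeta_K$ in $(0,1)$, and put
$$\ell_K:=\min\big(1,(1-\beta)\log D\big),$$
with $\ell_K:=1$ if there is no such zero.

\begin{theoremB}\ \newline
There is an absolute constant $C$ such that, for every number field $K$ of
degree $n$, a random lattice in $X_1(K)$ is stable with probability at least
$1-C\,\ell_K^{-1}2^{-n/11}$.
\end{theoremB}

The generalized Riemann hypothesis gives $\ell_K\geq 1/2$. Much less is
needed for the probability to tend to 1: the bound $\ell_K\geq 2^{-n/12}$
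suffices. We have not been able to remove $\ell_K$ for all fields, but we can
do so for Galois fields.

\begin{theoremC}\ \newline
There is an absolute constant $C$ such that, for every Galois extension
$K/\QQ$ of degree $n$, a random lattice in $X_1(K)$ is stable with probability
at least $1-C\,2^{-n/11}$.
\end{theoremC}

It was known that for totally real $K$ each ideal class contributes at least
one semistable lattice to $X_1(K)$; see \cite{sw1}, Thm.~1.1. Ideal lattices
of quadratic fields were studied in \cite{fukshansky}. To prove Theorems~B
and~C we bound the mean number of short vectors through Hecke's integration
formula, as is done for cubic fields in \cite{elmv}, and in growing degree by
Gargava and Viazovska \cite{gv}. The latter obtain an asymptotic formula for
cyclotomic fields, and for other families under hypotheses that include
subconvexity and unbounded root discriminant. We need only an upper bound,
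which we obtain with no condition relating $D$ to $n$.

Section~2 contains the stability criterion, Lemma~\ref{stab}. Theorem~A is
deduced from it in Section~3. In Section~4 we count the ideals of norm at most
$\sqrt D$, in Propositions~\ref{count} and~\ref{count2}, and prove Theorems~B
and~C. All constants implied by $O$ and $\ll$ are absolute.

\section{\bf The Stability Lemma}

\noindent
Let $\lambda(M)$ be the length of a shortest nonzero vector of a lattice $M$.
Hermite's constant $\gamma_k$ is the least number such that
$\lambda(M)^2\leq\gamma_k(\det M)^{2/k}$ for all lattices $M$ of rank $k$. The
bound $2^{-(0.599+o(1))k}$ for the density of sphere packings in $\RR^k$ has
the following consequence.

\begin{lemma}[\cite{kl}; see \cite{cs}, Ch.~1]\label{hermite}\ \newline
We have $\limsup_{k\to\infty}2\pi e\,\gamma_k/k\leq 1.744$.
\end{lemma}

For each $N$ put
$$R_N:=\Big(\frac{0.88\,N}{2\pi e}\Big)^{1/2},$$
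and let $B_N$ be the closed ball of radius $R_N$ about the origin in a
Euclidean space of dimension $N$. Its indicator function is at most
\begin{equation}\label{gauss}
\exp\Big(\frac N2-\frac{|x|^2}{2v}\Big),\quad\text{where }
v:=\frac{0.88}{2\pi e}.
\end{equation}
Integrating, we get $\vol(B_N)\leq 0.88^{N/2}$. Note that
$0.88^{1/2}<2^{-1/11}$.

\begin{lemma}\label{stab}\ \newline
There is an absolute constant $N_0$ with the following property. Let $\Lambda$
be a lattice of rank $N\geq N_0$ and covolume 1, and suppose that neither
$\Lambda$ nor its dual $\Lambda^*$ has a nonzero vector in $B_N$. Let
$M\subset\Lambda$ be a subgroup with $0<\operatorname{rk}M<N$, and put
$k:=\min(\operatorname{rk}M,N-\operatorname{rk}M)$. Then
$$\det M>\Big(\frac N{2k}\Big)^{k/4}\geq 1.$$
In particular, $\Lambda$ is stable.
\end{lemma}

\begin{proof}\ \newline
Saturating $M$ does not increase its covolume, so assume that $\Lambda/M$ is
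torsion-free. Then $\Lambda^*\cap M^\perp$ is dual to the orthogonal
projection of $\Lambda$ on $M^\perp$. Hence it has rank
$N-\operatorname{rk}M$ and covolume $\det M$. Since the hypothesis is
symmetric in $\Lambda$ and $\Lambda^*$, we may assume that
$\operatorname{rk}M=k\leq N/2$.

By Lemma~\ref{hermite} there is a constant $k_0\geq 1$ such that
$2\pi e\,\gamma_j\leq 1.75(j+k_0)$ for all $j\geq 1$. As $\lambda(M)>R_N$,
$$(\det M)^{2/k}>\frac{R_N^2}{\gamma_k}\geq\frac{0.88\,N}{1.75(k+k_0)}
>\frac{1.005}{1+k_0/k}\cdot\frac N{2k}.$$
So it is enough to check that $1.005\,(N/2k)^{1/2}\geq 1+k_0/k$. If
$k\geq 200k_0$ this follows from $N\geq 2k$. If $k<200k_0$ it holds as soon as
$N\geq N_0:=400k_0(1+k_0)^2$.
\end{proof}

\begin{remark}\ \newline
The argument needs the constant in Lemma~\ref{hermite} to be less than 2.
Minkowski's bound gives 4 and Blichfeldt's gives exactly 2, so neither would
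do.
\end{remark}

To apply Lemma~\ref{stab} to a module lattice $\Lambda$, it is convenient to
replace $\Lambda^*$ by the dual $\Lambda^\vee$ for the bilinear form
$\operatorname{Tr}_{\KR/\RR}(\sum x_iy_i)$. The two duals differ by complex
conjugation at the complex places, so they are isometric, and $\Lambda^\vee$
lies again in $X_r(K)$.

\section{\bf Stability on $X_r(K)$ for $r\geq 2$}

\noindent
Let $r\geq 2$. The stabilizer in $\SL_r(\KR)$ of a point of $X_r(K)$ is an
arithmetic subgroup. So each orbit $Y$ carries a unique invariant probability
measure $\mu_Y$, and the measure on $X_r(K)$ is an average of the $\mu_Y$.
Call a nonzero $x\in\Lambda$ \emph{primitive} if $Kx\cap\Lambda=\OO x$. We use
Weil's extension of Siegel's mean value formula.

\begin{lemma}[\cite{siegel}, \cite{weil}; see also \cite{gsvv}]\label{mean}\
\newline
For each orbit $Y$ and each Borel function $f\geq 0$ on $\KR^r$,
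$$\int_Y\ \sum_{0\neq x\in\Lambda}f(x)\,d\mu_Y(\Lambda)=\int_{\KR^r}f(x)\,dx.$$
If the sum is restricted to primitive vectors, the right-hand side is divided
by $\zeta_K(r)$.
\end{lemma}

\begin{proof} (of Theorem A)\ \newline
Put $N:=rn$. Enlarging $C$, we may assume that $N\geq N_0$. It is enough to
treat one orbit $Y$. Since $(g\Lambda)^\vee={}^tg^{-1}\Lambda^\vee$, duality
maps $Y$ onto an orbit $Y^\vee$, and $\mu_Y$ to $\mu_{Y^\vee}$. Apply
Lemma~\ref{mean} on $Y$ and on $Y^\vee$ to the indicator function of $B_N$.
The probability that $\Lambda$ or $\Lambda^\vee$ has a nonzero vector in $B_N$
is then at most
$$2\,\vol(B_N)\leq 2\cdot 0.88^{N/2}\leq 2\cdot 2^{-N/11}.$$
All the other lattices of $Y$ are stable, by Lemma~\ref{stab}.
\end{proof}

\begin{remark}\label{sharp}\ \newline
For $r=2$ the probability of not being semistable is at least $e^{-O(n)}/D$.
To see this, note that $\det(\OO x)=\sqrt D\,\prod_\tau|\tau x|$ for each
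nonzero $x\in\Lambda$. Let $\Omega$ be a fundamental domain for the action of
$\OO^*$ on the set of $x\in\KR^2$ with $0<\prod_\tau|\tau x|<D^{-1/2}$. In
polar coordinates one finds $\vol(\Omega)=e^{O(n)}\mathrm{Reg}/(wD)$, where
$\mathrm{Reg}$ is the regulator of $K$ and $w$ is its number of roots of
unity. Moreover $\mathrm{Reg}/w\gg 1$ by \cite{zimmert}.

A lattice meeting $\Omega$ is not semistable. It has at most one primitive
vector in $\Omega$, since $K$-independent vectors $x,x'\in\Lambda$ satisfy
$\det(\OO x)\det(\OO x')\geq 1$. By Lemma~\ref{mean}, the probability of
having one is $\vol(\Omega)/\zeta_K(2)$, and $\zeta_K(2)\leq\zeta(2)^n$.

So for fields of bounded root discriminant, such as those in an infinite class
field tower, the probability of failure in rank 2 is $2^{-\Theta(n)}$.
\end{remark}

\section{\bf Stability on $X_1(K)$}

\noindent
From now on $n\geq 2$. Thus $D\geq 3$, and $n\ll\log D$ by Minkowski's bound.
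Let $\kappa$ be the residue of $\zeta_K$ at 1, and let $S(y)$ be the number of
nonzero ideals of $\OO$ of norm at most $y$. Put
$$\ell:=\ell_K,\qquad\sigma:=1+\frac1{\log D},\qquad Z:=\zeta_K(\sigma).$$
We write $\Nm x$ for the absolute value of the norm of $x\in\KR$.

Let $T:=\{a\in\KR\,|\,\Nm a=1\}$. Each invertible $x\in\KR$ is uniquely
$t^{1/n}a$, with $t=\Nm x$ and $a\in T$. Normalize the Haar measure of $T$ by
$dx=dt\,da$. Let $\fa_1,\dots,\fa_h$ represent the ideal classes, and choose
$c_i>0$ such that $c_i\fa_i$ has covolume 1, that is,
$c_i^n\sqrt D\,\Nm\fa_i=1$. Then $X_1(K)$ is the disjoint union of the
$T$-orbits of the $c_i\fa_i$. Each of these is a copy of $T/\OO^*$, and has
probability $1/h$. In this normalization the class number formula reads
$$h\,\vol(T/\OO^*)=\kappa\sqrt D;$$
see for instance \cite{gv}, Sec.~1.

The next lemma reduces our problem to counting ideals. The unfolding in its
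proof is Hecke's.

\begin{lemma}\label{hecke}\ \newline
Let $n\geq\max(N_0,18)$. Suppose that, for some $W>0$,
\begin{equation}\label{hyp}
S(y)\leq W\kappa\,y\,(\sqrt D/y)^{9/n}\quad\text{for }1\leq y\leq\sqrt D.
\end{equation}
Then a random lattice in $X_1(K)$ fails to be stable with probability
$O(W\,0.88^{n/2})$.
\end{lemma}

\begin{proof}\ \newline
Let $E$ be the mean number of nonzero vectors of $\Lambda$ in $B_n$. We have
$(x\fa)^\vee=x^{-1}\fa^{-1}\mathfrak{D}^{-1}$, where $\mathfrak D$ is the
different, so duality preserves the measure on $X_1(K)$. By Lemma~\ref{stab},
the probability to be estimated is at most $2E$.

Unfolding the integrals over $T/\OO^*$,
$$E=\frac1{\kappa\sqrt D}\sum_{i=1}^h\ \sum_{\alpha\in(\fa_i-\{0\})/\OO^*}
\vol\{a\in T\,|\,c_i\alpha a\in B_n\}.$$
As $i$ and $\alpha$ vary, $\fb:=\alpha\fa_i^{-1}$ runs once through the
nonzero ideals of $\OO$, and $\Nm(c_i\alpha)=\Nm\fb/\sqrt D$. Put
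$t(a):=(R_n/|a|)^n$. By the invariance of $da$, the volume attached to $\fb$
is that of the set of $a\in T$ with $\Nm\fb\leq\sqrt D\,t(a)$. Hence
$$E=\frac1{\kappa\sqrt D}\int_TS\big(\sqrt D\,t(a)\big)\,da.$$
The inequality of the arithmetic and geometric means gives $|a|^2\geq n$, so
$t(a)\leq 1$. Also, (\ref{hyp}) is trivially true for $0<y<1$. Thus, with
$\eta:=9/n\leq 1/2$,
$$E\leq W\int_Tt(a)^{1-\eta}\,da=W(1-\eta)\int_{B_n}(\Nm x)^{-\eta}\,dx.$$

Now bound the indicator function of $B_n$ by (\ref{gauss}). The integral
splits over the infinite places $u$ of $K$, and we obtain
$$\int_{B_n}(\Nm x)^{-\eta}\,dx\leq 0.88^{n/2}\prod_u\phi_u(\eta).$$
Here $\phi_u(\eta)$ is the mean of $|z|^{-\eta}$ for a fixed Gaussian law on
$\RR$, or of $|z|^{-2\eta}$ for a fixed Gaussian law on $\CC$. In both cases
$\phi_u(1/2)$ is a finite absolute constant, and
$\phi_u(\eta)\leq\phi_u(1/2)^{2\eta}$ by Jensen's inequality. So the product
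is at most $e^{O(n\eta)}=O(1)$.
\end{proof}

To verify (\ref{hyp}) we must bound $\kappa$ from below. We rely on two
results of Stark.

\begin{lemma}[\cite{stark}, Lemma~3 and Thm.~3]\label{zeros}\ \newline
The function $\zeta_K$ has at most one zero $\rho$ with
$\operatorname{Re}\rho\geq 1-1/(4\log D)$ and
$|\operatorname{Im}\rho|\leq 1/(4\log D)$, and such a zero is real and simple.
If $K/\QQ$ is Galois, each simple zero of $\zeta_K$ in $(0,1)$ is a zero of
$\zeta_F$ for some quadratic subfield $F$ of $K$.
\end{lemma}

The following is essentially \cite{stark}, Lemma~4. We give the proof because
we need to keep the factor $Z$.

\begin{lemma}\label{residue}\ \newline
We have $\ell Z\ll\kappa\log D$.
\end{lemma}

\begin{proof}\ \newline
Let $\xi(s):=s(s-1)D^{s/2}G(s)\zeta_K(s)$, where $G$ is the usual product of
gamma factors. On $[1,2]$ we have $G'/G=O(n)=O(\log D)$. Therefore
$$\frac Z{\kappa\log D}\ll\frac{\xi(\sigma)}{\xi(1)}.$$
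For real $s\geq 1$, the Hadamard product and the functional equation give
$$\frac{\xi'}\xi(s)=\sum_\rho\operatorname{Re}\frac1{s-\rho}
=\sum_\rho\frac{s-\operatorname{Re}\rho}{|s-\rho|^2},$$
a sum of positive terms indexed by the nontrivial zeros. At $s=\sigma$ the sum
is $O(\log D)$, because $\zeta_K'(\sigma)<0$.

Let $1\leq s\leq\sigma$. If $\rho$ lies outside the region of
Lemma~\ref{zeros}, then $|s-\rho|\geq 1/(4\log D)$, whence
$|\sigma-\rho|\leq 5|s-\rho|$. So the term of $\rho$ at $s$ is at most 25
times its term at $\sigma$. Integrating from 1 to $\sigma$, these zeros
contribute $O(1)$ to $\log(\xi(\sigma)/\xi(1))$. If there is a zero in the
region, it is $\beta$, and it contributes
$\log((\sigma-\beta)/(1-\beta))\leq\log(2/\ell)$. Hence
$\xi(\sigma)/\xi(1)\ll 1/\ell$.
\end{proof}

We now count ideals by the classical device of inserting a logarithm;
cf.~\cite{ht}, Thm.~01. Let $\psi_K(u)$ be the sum of $\log\Nm\fp$ over the
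prime powers $\fp^j$ of norm at most $u$, and put
$\Psi(u):=\psi_K(u)+\log(eu)$. Summing
$\log(ey)=\log\Nm\fa+\log(ey/\Nm\fa)$ over the ideals $\fa$ of norm at most
$y$ gives
\begin{equation}\label{cheb}
S(y)\log(ey)=\sum_{\Nm\fb\leq y}\Psi(y/\Nm\fb).
\end{equation}
If $F$ is a subfield of $K$, $\fq$ is a prime of $F$ and $m\geq 1$, then
\begin{equation}\label{compare}
\sum_{\fp|\fq,\ \Nm\fp^j=\Nm\fq^m}\log\Nm\fp\leq[K:F]\log\Nm\fq,
\end{equation}
because the residue degrees over $\fq$ add up to at most $[K:F]$. So
$\psi_K\leq[K:F]\psi_F$. Taking $F=\QQ$ and using Chebyshev's bound, we get
$\Psi(u)\ll nu$ for $u\geq 1$. Finally, observe that
\begin{equation}\label{harm}
\frac1{\Nm\fb}\leq\frac e{(\Nm\fb)^{\sigma}}\text{ if }\Nm\fb\leq D,
\quad\text{and hence}\quad\sum_{\Nm\fb\leq D}\frac1{\Nm\fb}\leq eZ.
\end{equation}

\begin{proposition}\label{count}\ \newline
For $1\leq y\leq\sqrt D$ we have
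$S(y)\ll n^2\ell^{-1}\kappa\,y\,(\sqrt D/y)^{1/n}$.
\end{proposition}

\begin{proof}\ \newline
By (\ref{cheb}), (\ref{harm}) and Lemma~\ref{residue},
$$S(y)\ll\frac{nyZ}{\log(ey)}\ll n\ell^{-1}\kappa\,y\,\frac{\log D}{\log(ey)}.$$
Put $z:=\sqrt D/y\geq 1$. Then $\log D=2\log y+2\log z$, so the last fraction
is at most $2(1+\log z)\leq 2nz^{1/n}$.
\end{proof}

Proposition~\ref{count} is enough for Theorem~B. For Theorem~C we must remove
the factor $\ell^{-1}$ when $\beta$ comes from a quadratic subfield. Such a
zero makes $\kappa$ small, but it also makes prime ideals scarce, and the two
effects turn out to cancel. The scarcity is expressed by the next lemma.
Estimates of this type are well known; see \cite{hb}, and \cite{tt}, Sec.~3,
from which we take the argument for the third one.

\begin{lemma}\label{quad}\ \newline
Let $F$ be a quadratic field with discriminant of absolute value $d$, and
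suppose that $\zeta_F(1-\delta)=0$, where $0<\delta\leq 1/4$. Put $Q:=d^{20}$.
Then:
\begin{enumerate}
\item $\delta\gg 1/d$.
\item For $u\geq Q$, the field $F$ has $O(\delta u)$ primes of norm at most
$u$.
\item For each integer $m\geq 1$, the primes $\fq$ of $F$ satisfy
$$\sum_{Q^{1/(2m)}<\Nm\fq\leq Q^{1/m}}\frac1{\Nm\fq}\ll
m\,(\delta\log d)^{1/(2m)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}\ \newline
Let $\chi$ be the character of $F$, and let $\kappa_F=L(1,\chi)$. The class
number formula gives $\kappa_F\gg d^{-1/2}$. The number of ideals of $F$ of
norm at most $u$ is $S_F(u)=\sum_{ab\leq u}\chi(a)$. Split this sum at
$a=\sqrt{du}$, and use that sums of $\chi$ over intervals are at most $d$ in
absolute value. We get
\begin{equation}\label{SF}
S_F(u)=\kappa_Fu+O(\sqrt{du})\quad\text{for }u\geq 1.
\end{equation}
By partial summation and analytic continuation, for $3/4\leq s<1$,
$$\sum_{\Nm\fa\leq u}(\Nm\fa)^{-s}=\zeta_F(s)+\kappa_F\frac{u^{1-s}}{1-s}
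+O(d^{1/2}u^{1/2-s}).$$
Take $s:=1-\delta$ and $u:=d^2$, and put
$H:=\sum_{\Nm\fa\leq d^2}1/\Nm\fa\geq 1$. The left-hand side is at most
$u^\delta H$, and the error is $O(1)$. Hence
\begin{equation}\label{kH}
\kappa_F\ll\delta H.
\end{equation}
Since $H\ll(\log d)^2$, the first statement follows.

For the second, apply Selberg's sieve to the ideals of norm at most $u$, with
weights supported on the squarefree ideals of norm at most $d^2$. By
(\ref{SF}), the number of these ideals with no prime factor of norm at most
$d^2$ is at most
$$\kappa_Fu/J+O\big(S_F(d^2)^2\sqrt{du}\big).$$
Here $J$ is the sum of $\prod_{\fq|\fa}(\Nm\fq-1)^{-1}$ over the squarefree
$\fa$ of norm at most $d^2$, so $J\geq H$. Since $S_F(d^2)\ll d^4$, it follows
from (\ref{kH}) that the number of primes of norm at most $u$ is
$O(\delta u+d^9\sqrt u)$. For $u\geq Q$ we have $d^9\sqrt u\leq u/d\ll\delta u$.

For the third, let $A$ be the sum in question. Consider the products
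$\fq_1\cdots\fq_{2m}\fa$, with the $\fq_i$ in the given range and
$\Nm\fa\leq d^2$. Their norms lie in $(Q,Q^3]$. An ideal of norm at most $Q^3$
is divisible by at most $6m$ primes of the range, so it arises in at most
$(6m)^{2m}$ ways. By (\ref{SF}) and (\ref{kH}),
$$A^{2m}H\leq(6m)^{2m}\sum_{Q<\Nm\fb\leq Q^3}\frac1{\Nm\fb}
\ll(6m)^{2m}\kappa_F\log d\ll(6m)^{2m}\,\delta H\log d.$$
Now divide by $H$ and take the root of order $2m$.
\end{proof}

\begin{proposition}\label{count2}\ \newline
There is an absolute constant $n_0$ with the following property. Suppose that
$n\geq n_0$, that $\ell\leq 1/4$, and that $\zeta_F(\beta)=0$ for a quadratic
subfield $F$ of $K$. Then $S(y)\ll n^2\kappa\,y\,(\sqrt D/y)^{9/n}$ for
$1\leq y\leq\sqrt D$.
\end{proposition}

\begin{proof}\ \newline
Put $\delta:=1-\beta$, so that $\ell=\delta\log D$, and keep the notation of
Lemma~\ref{quad}. We take $n_0\geq 2560$. The essential point is that $F$ is
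much smaller than $K$: the tower formula for discriminants gives
$d\leq D^{2/n}$.

If $y\leq D^{1/4}$, then
$\ell^{-1}\leq\delta^{-1}\ll d\leq(\sqrt D/y)^{8/n}$, and
Proposition~\ref{count} gives the result. So assume that $y>D^{1/4}$.

Let $D^{1/8}\leq u\leq D$. Then $u\geq d^{n/16}\geq Q$. By Lemma~\ref{quad} we
have $\psi_F(u)\ll\delta u\log u\leq\ell u$, and also
$\log(eu)\ll u/d\ll\ell u$. Thus $\Psi(u)\ll n\ell u$. Use this bound in
(\ref{cheb}) for the ideals with $\Nm\fb\leq D^{1/8}$, and $\Psi(u)\ll nu$ for
the others. By (\ref{harm}),
$$S(y)\log D\ll ny\,(\ell Z+V),\quad\text{where }
V:=\sum_{D^{1/8}<\Nm\fb\leq D}\frac1{\Nm\fb}.$$
If we show that $V\ll n\ell Z$, then Lemma~\ref{residue} gives
$S(y)\ll n^2\kappa y$, as required.

Call a prime of $K$ \emph{small} if it lies over a prime of $F$ of norm at
most $Q$. Write $V=V_1+V_2$, where $V_2$ collects the ideals all of whose
prime factors are small.

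\emph{Claim 1:} $V_1\ll n\ell Z$. Each ideal in $V_1$ has a prime factor $\fp$
lying over a prime $\fq$ of $F$ with $Q<\Nm\fq\leq\Nm\fp\leq D$. There are at
most $n/2$ primes over $\fq$. So, by (\ref{harm}), Lemma~\ref{quad}(2) and
partial summation,
$$V_1\leq eZ\cdot\frac n2\sum_{Q<\Nm\fq\leq D}\frac1{\Nm\fq}
\ll nZ\,\delta\log D=n\ell Z.$$

\emph{Claim 2:} $V_2\ll\ell Z$. We use Rankin's method. Define $L$ and
$\theta$ by
$$e^{-L}=\delta\log d,\qquad\theta:=\frac{16L}{\log D}\leq\frac{32L}{n\log d}.$$
Then $e^{-L}\leq\ell$, so $L>0$. Also, $L\ll\log d$ by Lemma~\ref{quad}(1).
Thus $\theta\leq 1/4$ if $n_0$ is large enough. Let $P(s)$ be the finite
product of the $(1-(\Nm\fp)^{-s})^{-1}$ over the small primes. Since
$D^{-\theta/8}=e^{-2L}$ and $P(\sigma)\leq Z$, it follows from (\ref{harm})
that
\begin{equation}\label{rankin}
V_2\leq e\cdot e^{-2L}P(\sigma-\theta)\leq e\cdot e^{-2L}Z\,
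\frac{P(\sigma-\theta)}{P(\sigma)}.
\end{equation}
We bound $-P'/P$ on $[\sigma-\theta,\sigma]$ by its value at $1-\theta$, and
apply (\ref{compare}). Since $(1-2^{-3/4})^{-1}<3$, we get
$$\log\frac{P(\sigma-\theta)}{P(\sigma)}\leq\frac{3n\theta}2\,U
\leq\frac{48L}{\log d}\,U,\quad\text{where }
U:=\sum_{\Nm\fq\leq Q}\frac{\log\Nm\fq}{(\Nm\fq)^{1-\theta}}.$$

Let $b\geq 1$ be a parameter, and let $m$ be a power of 2 with
$1\leq m\leq L/b$. If $Q^{1/(2m)}<\Nm\fq\leq Q^{1/m}$, then
$$\log\Nm\fq\leq\frac{20\log d}m\quad\text{and}\quad
(\Nm\fq)^\theta\leq e^{640L/(nm)}\leq e^{L/(4m)}.$$
By Lemma~\ref{quad}(3), these primes contribute $O(e^{-L/(4m)}\log d)$ to $U$.
The sum over all such $m$, if there are any, is $O(e^{-b/4}\log d)$.

The remaining primes have $\Nm\fq\leq Q^{b/L}$, and so
$(\Nm\fq)^\theta\leq e^{b/4}$. By Mertens' estimate they contribute
$O(be^{b/4}L^{-1}\log d)$. Altogether,
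$$\log\frac{P(\sigma-\theta)}{P(\sigma)}\ll e^{-b/4}L+be^{b/4},$$
with an implied constant independent of $b$. Taking for $b$ a large enough
absolute constant, the left-hand side is at most $L+O(1)$. Then (\ref{rankin})
yields $V_2\ll e^{-L}Z\leq\ell Z$.
\end{proof}

\begin{proof} (of Theorem B)\ \newline
Enlarging $C$, we may assume that $n\geq\max(N_0,18)$. By
Proposition~\ref{count}, Condition~(\ref{hyp}) holds with $W\ll n^2/\ell$. So,
by Lemma~\ref{hecke}, the probability of not being stable is
$O(n^2\,0.88^{n/2}/\ell)$. This is $O(2^{-n/11}/\ell)$, because
$0.88^{1/2}<2^{-1/11}$.
\end{proof}

\begin{proof} (of Theorem C)\ \newline
We may assume that $n\geq\max(N_0,n_0)$. If $\ell>1/4$, then Theorem~B gives
the result. Otherwise, by Lemma~\ref{zeros}, the zero $\beta$ is simple, and
hence is a zero of $\zeta_F$ for a quadratic subfield $F$. By
Proposition~\ref{count2}, Condition~(\ref{hyp}) holds with $W\ll n^2$.
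Lemma~\ref{hecke} now bounds the probability of not being stable by
$O(n^2\,0.88^{n/2})=O(2^{-n/11})$.
\end{proof}

\end{document}
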